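\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf Collapse and chattering of soap films\\ spanning long elastic loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Euler--Plateau problem, in which a closed curve of given length minimizes its bending energy plus the least area of a spanning disc. Giomi and Mahadevan asked about existence, regularity, and nonuniqueness of solutions for long loops. We answer these questions for global minimizers, in every dimension. Above a finite length the minimal energy is constant, and the minimizers are exactly the curves made of two optimal drops joined by a doubly covered segment. This collapse occurs although the model contains neither adhesion nor a self-contact constraint. Every such minimizer is of class $C^{3,1}$, and none is of class $C^4$. At each end of the segment the film twists infinitely often, as in Fuller's chattering phenomenon. We also prove that the circle is the unique minimizer up to half of the buckling tension.
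\end{abstract}

\par\emph{MSC 2020:} 49Q05, 49Q10, 49N60, 53A04, 74K10

\tableofcontents

\section{Introduction}

A soap film spanning a flexible loop deforms the loop, so that the boundary curve becomes an unknown of the Plateau problem. In the \emph{Euler--Plateau} model of \textsc{Giomi \& Mahadevan} \cite{GM}, a disc-type film $\Sigma$ and its inextensible boundary of length $L$ minimize
\[
\alpha\int_{\partial\Sigma}\kappa^2\dd s+\sigma\area(\Sigma).
\]
Here $\kappa$ is the curvature of the boundary, $\alpha>0$ measures its stiffness, and $\sigma>0$ is the surface tension. The loop has no thickness and may cross itself. The only dimensionless parameter is $\sigma L^3/\alpha$, and we rescale to $\alpha=\sigma=1$.

The flat circular disc loses stability at $L^3=48\pi^3$. For increasing lengths, the experiments in \cite{GM} show a saddle, a figure eight, and finally a \emph{two-headed racket}. The handle of the racket is attributed there to impenetrability and adhesion, which the model does not contain, and the simulations produce other shapes. The paper closes by asking for proofs of existence and regularity of solutions and for a description of their nonuniqueness, in particular for large values of the parameter \cite[Section 6]{GM}.

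Stability and bifurcation of the circular state were analyzed by \textsc{Chen \& Fried} \cite{CF}. Existence theorems for related models are due to \textsc{Bernatzki \& Ye} \cite{BY} and, for rods of positive thickness, to \textsc{Giusteri, Lussardi, \& Fried} \cite{GLF}. We refer to \cite{BLM} for a survey. More is known for planar curves which are not allowed to cross. \textsc{Flaherty, Keller, \& Rubinow} \cite{FKR} computed rackets held open by contact forces. \textsc{Bucur \& Henrot} \cite{BH} found the optimal planar drop and used it to prove an isoperimetric inequality for the bending energy, which was also obtained by \textsc{Ferone, Kawohl, \& Nitsch} \cite{FKN}. These arguments rely on a planar enclosed region. We are not aware of any description of the global minimizers of the Euler--Plateau energy for long loops.

We provide such a description in $\RR^n$, for every $n\ge2$. There are constants $h\in(0,8)$ and $L_0$ such that the following holds for all $L\ge 2L_0$.
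\begin{itemize}
\item The minimal energy equals $2h$. The minimizers are exactly the rackets whose two heads are optimal drops and whose handle is a doubly covered segment. For $n\ge3$ there is a continuum of noncongruent minimizers (Theorem \ref{thm:collapse}).
\item Every minimizer is of class $C^{3,1}$ and fails to be $C^4$ at both ends of the handle. The direction of the gap between the two strands keeps turning as these points are approached. For $n=2$ the strands cross infinitely often (Theorem \ref{thm:chatter}).
\end{itemize}
Smoothness of solutions thus fails, and $C^{3,1}$ is the optimal regularity.

The mechanism is the following. Where two strands run close together with gap $g$, the energy is approximately $\int(\frac12|g''|^2+|g|)$. Minimizers of this functional reach zero at a finite distance, after infinitely many oscillations. This was shown in the scalar case by \textsc{Berkovitz \& Pollard} \cite{BP}, and it is an instance of the chattering discovered by \textsc{Fuller} \cite{F}; see also \cite{BMP,ZB}. Our task is to justify this reduction without knowing beforehand which parts of the curve are joined by the film.

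We borrow several ideas. Drops are the basic tool of \cite{BH}. Collapse is obtained by a De Giorgi iteration, in the spirit of energy methods for compact support \cite{B}. To locate the film near the end of the handle, we move the curve in the direction of its curvature and estimate the change of least area by the Gauss--Bonnet formula, as in \cite{P}.

The paper is organized as follows. Section \ref{sec:setting} fixes the setting. Section \ref{sec:exist} treats existence and short loops. The minimizers for long loops are classified in Section \ref{sec:collapse}, and their regularity is determined in Section \ref{sec:reg}. Section \ref{sec:concl} collects the results and the remaining questions.

\section{Mathematical setting}\label{sec:setting}

\subsection{Preliminaries on spanning discs}

Let $n\ge2$ and let $D\subset\RR^2$ be the open unit disc. A \emph{filling} of a closed Lipschitz curve $\zeta$ is a Lipschitz map $X\colon\overline D\to\RR^n$ whose boundary values parametrize $\zeta$. We set
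\[
\area(X,\Omega):=\int_\Omega|\partial_1X\wedge\partial_2X|,\qquad A(\zeta):=\inf_X\area(X,D).
\]
The following properties come from linear homotopies, cones, and gluing.
\begin{itemize}
\item[(A1)] $A$ is homogeneous of degree two and does not increase under $1$-Lipschitz maps. It is unchanged by reparametrization and by inserting an arc which is run forth and back.
\item[(A2)] $|A(\zeta_0)-A(\zeta_1)|\le\frac12\int|\zeta_0-\zeta_1|\,(|\zeta_0'|+|\zeta_1'|)$.
\item[(A3)] If $\zeta$ lies in a ball of radius $R$, then $A(\zeta)\le\frac R2\len(\zeta)$. In particular, $A(\zeta)\le\len(\zeta)^2$.
\item[(A4)] Let a path $\omega$ join two points of $\zeta$. Let $\zeta_1,\zeta_2$ be the two arcs between these points, each closed up by $\omega$. Then $A(\zeta)\le A(\zeta_1)+A(\zeta_2)$. If $\omega$ is the image of a simple $C^1$ path under a filling $X$, then $A(\zeta_i)$ is at most the area of $X$ on the corresponding side.
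\end{itemize}
In (A4) the path may touch $\partial D$, since we can attach a collar on which $X$ is radially constant. We say that $\zeta$ \emph{splits along} $\omega$ if $A(\zeta)=A(\zeta_1)+A(\zeta_2)$. By (A2), $A$ is continuous under uniform convergence with bounded lengths. Hence $\zeta$ splits along any limit of paths of bounded length that cross fillings whose areas tend to $A(\zeta)$.

Suppose that $\zeta$ is $C^1$ on an open set $O\subset\partial D$. We call a filling \emph{regular} if it is smooth in $D$ and $C^1$ on $D\cup O$. Any filling can be made regular by attaching a thin radially constant collar and mollifying at the point $p$ with radius $\tau(1-|p|^2)$, for small $\tau$. This changes its values and the areas of subregions arbitrarily little. By first projecting onto the convex hull of $\zeta$, we may also keep the values in this hull.

We slice regular fillings by $f(z)=e\cdot z$ with $|e|=1$, or by $f(z)=|z|$ at positive levels. A level $c\notin f(\zeta(\partial D\setminus O))$ is \emph{regular} if it is a regular value of $f\circ X$ on $D$ and of $f\circ\zeta$ on $O$. By Sard's theorem this holds for almost every such $c$. The level set is then a compact $C^1$ curve transversal to $\partial D$. We call its components with endpoints \emph{cuts}. Cuts at different levels are disjoint. If a cut in $\Omega$ is chosen at each regular level in $(a,b)$, and $\ell(c)$ is the length of its image, then the coarea formula gives
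\begin{equation}\label{coarea}
\int_a^b\ell(c)\dd c\le\area(X,\Omega).
\end{equation}

\subsection{The Euler--Plateau energy}

An \emph{arc} is a map $\gamma\in H^2(0,L)^n$ with $|\gamma'|=1$ and $L>0$. Suppose that $\gamma(0)=\gamma(L)$. We call $\gamma$ a \emph{closed curve} if $\gamma'(0)=\gamma'(L)$, and a \emph{drop} with \emph{cusp} $\gamma(0)$ if $\gamma'(0)=-\gamma'(L)$. A \emph{loop} is a closed curve or a drop. No injectivity is required. We define
\[
B(\gamma):=\int_0^L|\gamma''|^2\dd s,\qquad E(\gamma):=B(\gamma)+A(\gamma),
\]
and consider the problem
\begin{equation}\label{problem}
\boxed{\ \min\{E(\gamma):\ \gamma\text{ is a closed curve of length }L\}.\ }
\end{equation}

Let $h$ be the infimum of $E$ over drops of \emph{all} lengths, and call a drop \emph{optimal} if its energy is $h$. A drop has a \emph{tail} if it begins and ends with a straight segment. By (A1), adding or removing a doubly covered segment at the cusp does not change the energy. A drop without a tail is \emph{reduced}.

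A \emph{racket} is a closed curve which runs through a drop, continues along a segment, runs through a second drop, and returns along the same segment. The drops are its \emph{heads} and the segment is its \emph{handle}. By (A4), the energy of a racket is at most the sum of the energies of its heads.

\section{Existence and short loops}\label{sec:exist}

Existence of minimizers is straightforward in this formulation.

\begin{prop}[Existence]
Problem \eqref{problem} has a solution for every $L>0$.
\end{prop}

\begin{proof}
Up to translations, a minimizing sequence is bounded in $H^2$. A subsequence converges weakly in $H^2$ and strongly in $C^1$. The constraints pass to the limit, $B$ is lower semicontinuous, and $A$ converges by (A2).
\end{proof}

We next show that a long arc cannot close up at a small cost.

\begin{lemma}[Energy gap]\label{lem:gap}
Let $P$ be an arc of length at least $1$, closed up by a piecewise $C^1$ path $Q$ of length at most $1/10$. Then $B(P)+A(PQ)\ge1/100$.
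\end{lemma}

\begin{proof}
Otherwise there is a regular filling $X$ with $B(P)+\area(X,D)<1/100$. For parameters $s,t$ of $P$, let $d(s,t)$ be the infimum of the lengths of the images of paths from $s$ to $t$ in $\overline D$. Subarcs of length at most $4$ have total curvature at most $1/5$. Therefore
\begin{equation}\label{far}
d(s,t)\ge|P(s)-P(t)|>1/10\qquad\text{if }1/4\le|s-t|\le4 .
\end{equation}
Among the pairs with $t-s\ge1$ and $d(s,t)\le1/10$, choose one with $t-s$ minimal. The endpoints of $P$ form such a pair, and $d$ is continuous, so this is possible. By \eqref{far}, $t-s>4$.

Let $m=(s+t)/2$ and slice in the direction $P'(m)$. The slicing function is strictly increasing on $(m-\frac12,m+\frac12)$, and the points $u$ with $|u-m|\le\frac14$ cover an interval of levels of length at least $0.49$. By \eqref{coarea}, one of them is joined to a point $u'\notin(m-\frac12,m+\frac12)$ by a cut with $\ell<1/20$.

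If $u'\in[s,t]$, then $|u-u'|>4$ by \eqref{far}, which contradicts minimality. Otherwise the cut meets every path from $s$ to $t$. Then $\min\{d(s,u),d(u,t)\}\le\frac12d(s,t)+\ell<1/10$, which again contradicts minimality.
\end{proof}

In particular, $A(\gamma)>0$ for every closed curve, since otherwise a large dilation of $\gamma$ would violate the lemma.

\begin{prop}[Circular minimizer for short loops]\label{prop:short}
Every closed curve of length $2\pi$ satisfies $B+3A\ge5\pi$, with equality only for the circle. Consequently, the circle is the unique solution of \eqref{problem} if $L^3\le24\pi^3$.
\end{prop}

\begin{proof}
Expand $\gamma'=\sum_{k\ne0}t_ke^{iks}$, where the mode $k=0$ is absent by closedness. Put $p_k=2|t_k|^2$ for $k\ge1$, so that $\sum p_k=1$. After a shift of $s$ and an isometry, the first harmonic is $\sqrt2(a\cos s,b\sin s,0,\dots,0)$ with $a\ge b\ge0$ and $a^2+b^2=p_1$. Set
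\[
p=p_2,\qquad q=\sum_{k\ge3}p_k,\qquad Q=\sum_{k\ge3}\frac{k^2-1}8p_k\ge q .
\]
Then $B=2\pi(1+3p+8Q)$. We have to show that $A/\pi>w:=1-2p-\frac{16}3Q$ unless $p=Q=0$, which is the case of the circle. Since $A>0$, we may assume $w>0$.

The signed area of the projection onto the first two coordinates gives $A/\pi\ge2ab-p/2-q/3$. It thus suffices to prove $2ab>z:=w+p/2+q/3$. The second harmonic of $|\gamma'|^2$ vanishes, so that $a^2-b^2\le2S$ with $S=\sum_{k\ge1}\sqrt{p_kp_{k+2}}$. Hence $(2ab)^2\ge p_1^2-4S^2$. By the Cauchy--Schwarz inequality,
\[
S^2\le Q\sum_{k\ge1}\frac{8p_k}{(k+2)^2-1}\le Q\Big(1-\frac7{15}p-\frac23q\Big).
\]
Moreover, $p_1-z\ge\frac p2+4Q>0$ and $p_1+z>1-\frac p2-\frac23q>0$. Multiplying these inequalities we obtain
\[
p_1^2-z^2-4S^2>\frac p2\Big(1-\frac p2-\frac23q-\frac4{15}Q\Big)\ge0,
\]
as required.

Finally, let $L=2\pi R$. In terms of the curve rescaled to length $2\pi$, the energy is $R^{-1}(B+R^3A)$. For $R^3\le3$, the expression $B+R^3A$ is a convex combination of $B+3A$ and $B$, and the circle minimizes both.
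\end{proof}

\section{Collapse of long loops}\label{sec:collapse}

We show that a long loop of bounded energy can be cut into drops at no cost. All constants in this section are independent of the loop and of its filling.

\subsection{Corridors}

Let $\gamma$ be a loop and let $X$ be a regular filling with $\area(X,D)\le A(\gamma)+\eps$. Let $I$ be an open parameter interval, not containing a cusp, on which $e\cdot\gamma'\ge1/2$. We slice in the direction $e$.

For a regular level $c\in e\cdot\gamma(I)$, there is a cut from a unique point $s(c)\in I$ to a point $t(c)\notin I$. Let $\ell(c)$ be the length of its image, and define its \emph{size} by
\[
\mu(c):=\max\big\{\ell(c)^{1/4},\ |\gamma'(s(c))+\gamma'(t(c))|^{1/3}\big\}.
\]
For regular levels $a<b$, the two cuts bound a subdisc $\Omega(a,b)$, together with the arc $[s(a),s(b)]$ and the \emph{partner arc} $[t(b),t(a)]$. An interval of levels is a \emph{corridor} if none of its partner arcs contains a cusp. In a corridor we set
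\[
W(a,b):=B(\gamma|_{[s(a),s(b)]})+B(\gamma|_{[t(b),t(a)]})+\area(X,\Omega(a,b))+\eps(b-a).
\]
This is an additive function of the interval $(a,b)$. Its last term serves only to make it positive.

\begin{lemma}[Small cuts]\label{lem:small}
There are $\delta,C>0$ with the following property. If $a<b$ are regular levels in a corridor, $d=b-a$, and $W(a,b)\le\delta\min\{d,d^5\}$, then $\mu(c)^4\le CW(a,b)/d$ for some regular $c\in(a,b)$.
\end{lemma}

\begin{proof}
Put $\rho=(W(a,b)/d)^{1/4}\le\delta^{1/4}\min\{1,d\}$. Divide $(a,b)$ by regular levels into intervals of length between $3\rho$ and $4\rho$. On one of them, $W\le4\rho^5$. By \eqref{coarea}, its first and last thirds contain regular levels $c<c'$ with $\ell(c),\ell(c')\le4\rho^4$. The arc $[s(c),s(c')]$ has length at most $8\rho$, and its chord $v$ satisfies $|v|\ge\rho$.

For small $\delta$, Lemma \ref{lem:gap} applied to the boundary of $\Omega(c,c')$ shows that the partner arc has length less than $1$. Its total curvature is then at most $2\rho^{5/2}$. Its chord is $-v+O(\rho^4)$, so its length is in fact at most $C\rho$. Thus the unit tangent oscillates by at most $C(\rho\cdot\rho^5)^{1/2}=C\rho^3$ on each of the two arcs. The directions of the two chords are opposite up to $O(\rho^3)$. Hence $\mu(c)\le C\rho$.
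\end{proof}

\begin{lemma}[Closing an arc]\label{lem:cap}
There are $\mu_0,K>0$ with the following property. Suppose that $\mu(c)\le\mu_0$. Let $P$ be one of the two arcs of $\gamma$ between $s(c)$ and $t(c)$, not containing a cusp, and let $D_P$ be the corresponding side of the cut. Then $P$ extends to a drop $\eta$ with
\[
E(\eta)\le B(P)+\area(X,D_P)+K\mu(c)^5,\qquad\len(\eta)\le\len(P)+\tfrac12 .
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu(c)$. If $\mu=0$, take $\eta=P$. Otherwise choose coordinates such that $P$ ends at the origin with tangent $e_1$. It starts at a point $q$ with $|q|\le\mu^4$, with a tangent within $\mu^3$ of $-e_1$.

Prolong the end of $P$ by the segment to $\mu e_1$. Prolong its beginning by the graph of the cubic $y\colon[q_1,\mu]\to\RR^{n-1}$ which matches position and tangent at $q$ and satisfies $y(\mu)=y'(\mu)=0$. Then $|y|\le C\mu^4$ and $|y''|\le C\mu^2$, so the added bending energy is at most $C\mu^5$. The new arcs and the chord $[0,q]$ span an area of at most $C\mu^5$, by (A2). The chord and the image of the cut span an area of at most $4\mu^8$, by (A3). Now apply (A4).
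\end{proof}

The next lemma says that the cost of closing an arc can be paid by the part of the corridor that is removed.

\begin{lemma}[Choice of the cut]\label{lem:iter}
There is $\delta_1\in(0,1)$ with the following property. Let $c_0$ be regular and let $[c_0,c_0+2r]$ lie in a corridor on which $W\le\delta_1\min\{r,r^5\}$. Then there is a regular $c\in(c_0+r,c_0+2r)$ with
\[
\mu(c)\le\mu_0,\qquad K\mu(c)^5\le\tfrac12W(c_0,c).
\]
The symmetric statement holds to the left of $c_0$.
\end{lemma}

\begin{proof}
For $k\ge0$ choose regular levels $c^k$ with $0.9\cdot2^{-k}r<c^k-c_0-r<2^{-k}r$. Put $d_k=c^k-c^{k+1}\ge2^{-k-2}r$ and $W_k=W(c_0,c^k)$. Since $W_k\ge\eps r$, there is a first $k$ with $W_{k+1}\ge W_k/64$. For this index,
\[
W_k\le2^{-6k}W_0\le2^{10}\delta_1\min\{d_k,d_k^5\}.
\]
For small $\delta_1$, Lemma \ref{lem:small} gives $c\in(c^{k+1},c^k)$ with $\mu(c)^4\le CW_k/d_k\le C\delta_1$. Therefore
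\[
\mu(c)^5\le CW_k\,(W_k/d_k^5)^{1/4}\le C\delta_1^{1/4}W_{k+1}\le C\delta_1^{1/4}W(c_0,c),
\]
and it remains to fix $\delta_1$ small enough.
\end{proof}

\subsection{Classification of minimizers}

\begin{theorem}[Collapse]\label{thm:collapse}
There is $L_0>0$ such that the following statements hold.
\begin{enumerate}
\item Optimal drops exist, and $h>0$. Every optimal drop is a reduced optimal drop of length less than $L_0$, possibly prolonged by a tail.
\item For $L\ge2L_0$, the minimum in \eqref{problem} is $2h$. The minimizers are exactly the rackets of length $L$ whose heads are reduced optimal drops.
\item For $L\ge2L_0$ and $n\ge3$, there is a continuum of pairwise noncongruent minimizers.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: Every long loop has two good cuts.}
Set $E_0=2h+1$ and $r=(E_0+1)/\delta_1\ge1$. Choose $L_0$ with $\lfloor L_0/(20r)\rfloor\ge20rE_0$. Let $\gamma$ be a loop with $E(\gamma)\le E_0$ and length $L\ge L_0$, and take $X$ as above with $\eps$ small.

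There is an interval $I$ of length $20r$ on which $B\le1/(20r)$. The total curvature on $I$ is at most $1$, so $e\cdot\gamma'\ge1/2$ there for some unit vector $e$. The corresponding levels fill an interval of length at least $10r$. Divide it at a regular level near its midpoint. The partner arcs of the two parts do not overlap, so one part is a corridor. It contains an interval $[c_0-2r,c_0+2r]$ with $c_0$ regular, and $W\le E_0+1=\delta_1r$ there.

Lemma \ref{lem:iter} gives levels $c_-<c_0-r$ and $c_+>c_0+r$ with $\mu(c_\pm)\le\mu_0$ and $K\mu(c_\pm)^5\le W_\pm/2$, where $W_-=W(c_-,c_0)$ and $W_+=W(c_0,c_+)$. Let $P_\pm$ be the arcs of $\gamma$ beyond these cuts, and put $E_\pm=B(P_\pm)+\area(X,D_{P_\pm})$. Then
\begin{equation}\label{budget}
E_-+W_-+W_++E_+\le E(\gamma)+C\eps .
\end{equation}
If $P_\pm$ contains no cusp, Lemma \ref{lem:cap} extends it to a drop $\eta_\pm$ with
\begin{equation}\label{newdrop}
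h\le E(\eta_\pm)\le E_\pm+\tfrac12W_\pm,\qquad\len(\eta_\pm)\le L-\tfrac12 .
\end{equation}

\emph{Step 2: Optimal drops exist.}
If $\gamma$ is a drop, then one of $P_\pm$ avoids the cusp. By \eqref{budget} and \eqref{newdrop}, we can shorten $\gamma$ by at least $1/2$ while increasing its energy by at most $C\eps$. Repeating this finitely often, we see that $h$ has a minimizing sequence with lengths less than $L_0$. A drop has total curvature at least $\pi$, so $B\ge\pi^2/L$ and the lengths are bounded away from zero. The direct method gives an optimal drop, and $h\ge\pi^2/L_0$.

\emph{Step 3: Long optimal drops have tails.}
Let $\gamma$ be an optimal drop of length $L\ge L_0$, and let $\eps\to0$ along a sequence for which, say, $P_+$ avoids the cusp. Then \eqref{budget} and \eqref{newdrop} give $E_-+W_-+\frac12W_+\le C\eps$. Hence $\mu(c_+)\to0$, and the bending energy outside $P_+$ tends to zero.

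In the limit we find $a\le b$ with $\gamma(a)=\gamma(b)$ and $a+(L-b)\ge1$, such that $\gamma$ is straight on $[0,a]$ and on $[b,L]$. Both segments leave the cusp in the same direction and end at the same point. Thus $a=L-b\ge1/2$, and $\gamma$ has a tail. Removing the maximal tail of an optimal drop now proves the first statement.

\emph{Step 4: Closed curves.}
Let $L\ge2L_0$. Rackets of length $L$ with reduced optimal heads exist and have energy at most $2h$. For any closed curve with $E(\gamma)\le E_0$, both $\eta_-$ and $\eta_+$ are available, so that
\[
2h+\tfrac12(W_-+W_+)\le E(\gamma)+C\eps .
\]
Hence the minimum is $2h$.

If $E(\gamma)=2h$, then $W_+\to0$ and $\mu(c_+)\to0$ as $\eps\to0$. In the limit we obtain $s,t$ with $\gamma(s)=\gamma(t)$ and $\gamma'(s)=-\gamma'(t)$, such that $\gamma$ splits along the constant path. So $\gamma$ consists of two drops whose energies add up to $2h$. Both are optimal, and their tails form the handle.

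\emph{Step 5: Nonuniqueness.}
Let $n\ge3$. Rotating one head about the handle gives a family of minimizers. Fix a point off the axis on each head. The distance between these points takes a whole interval of values along the family. All members have the same nonconstant curvature function, which is invariant under only finitely many maps $s\mapsto\pm s+s_0$. Each congruence class therefore accounts for only finitely many of these distances.
\end{proof}

\section{Regularity and chattering}\label{sec:reg}

Throughout this section, $\eta\colon[0,\Lambda]\to\RR^n$ is a reduced optimal drop with $\eta(0)=0$ and $\eta'(0)=e_1$. We write points as $z=(x,y)\in\RR\times\RR^{n-1}$. Constants may now depend on $\eta$.

\subsection{Properties of optimal drops}

The first variation of the bending energy at $\eta$ is
\[
\delta B(\xi)=\int\big(2\eta''\cdot\xi''-3|\eta''|^2\,\eta'\cdot\xi'\big)\dd s .
\]

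\begin{lemma}[Regularity and energy bound]\label{lem:basic}
The drop $\eta$, prolonged by a tail, is of class $W^{4,\infty}$. In particular, $\eta''\in H^2_0(0,\Lambda)^n$. Moreover,
\[
h<8,\qquad\delta B(\eta'')\le\tfrac{73}{12}<6.1<2\pi .
\]
\end{lemma}

\begin{proof}
The prolonged drop is optimal, and its length is unconstrained. By (A2), $|\delta B(\xi)|\le\int|\xi|$ for all smooth $\xi$ with compact support. Hence $2\eta'''+3|\eta''|^2\eta'$ is Lipschitz. It follows successively that $\eta'''\in L^1$, that $\eta''$ and $\eta'''$ are continuous, and that $\eta'''$ is Lipschitz. Both $\eta''$ and $\eta'''$ vanish on the tail.

Comparison with dilations shows that $B(\eta)=2A(\eta)$, that $h=\frac32B(\eta)$, and that $\eta$ minimizes $B^2A$ among drops. Consider the following planar competitor. Starting tangentially to an axis, turn left by $\pi/6$ with radius $R=3+2\sqrt3$. Then turn right by $\pi/3$ with radius $2$, and right by $\pi/3$ with radius $1$. This arc returns perpendicularly to the axis, and reflection gives a drop with
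\[
B=\pi+\frac{\pi}{3R}<3.31,\qquad A\le R^2\Big(1-\frac\pi6-\frac{\sqrt3}4\Big)+\frac{5\pi}3-\frac{\sqrt3}4<6.62 .
\]
Thus $B^2A<73$. We conclude that $B(\eta)^3\le146$ and $h<8$.

Let $k=|\eta''|$, extended by zero to $\RR$. The part of $\eta'''$ tangent to the curve has length $k^2$, and its normal part has length at least $|k'|$. Integration by parts gives
\[
\delta B(\eta'')=\int(3k^4-2|\eta'''|^2)\le\int(k^4-2k'^2).
\]
The inequality of Sz.-Nagy \cite{N} states that $\|k\|_{L^4}^4\le3^{-1/2}\|k\|_{L^2}^3\|k'\|_{L^2}$ for $k\in H^1(\RR)$. Maximizing over $\|k'\|_{L^2}$, we obtain $\delta B(\eta'')\le B(\eta)^3/24\le73/12$.
\end{proof}

Near the cusp, the initial and the final part of $\eta$ are graphs of functions $y_1(x)$ and $y_2(x)$. We call them the \emph{strands}, extend them by zero to $x<0$, and set $g=y_1-y_2$. By Lemma \ref{lem:basic},
\begin{equation}\label{taylor}
|y_i^{(j)}(x)|\le C|x|^{4-j},\qquad j=0,\dots,4 .
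\end{equation}

\subsection{The film near the cusp}

It is not evident that the film joins the two strands to each other. It could lie outside both of them, as at the notch of a heart. We exclude this by means of the bound $\delta B(\eta'')<2\pi$.

We use three classical results.
\begin{itemize}
\item A smooth Jordan curve $\Gamma\subset\RR^N$ bounds a conformal harmonic disc of area $A(\Gamma)$, which is smooth up to the boundary \cite{DHT,La}.
\item A harmonic map $\overline D\to\RR^2$ which maps $\partial D$ homeomorphically onto a circle is a diffeomorphism in $D$. This is the Rad\'o--Kneser theorem \cite{Du}.
\item Shortest paths in a compact smooth surface with boundary are $C^{1,1}$. Their acceleration vanishes in the interior. Almost everywhere on the boundary, it is an outward normal vector whose length is at most the curvature of the boundary \cite{ABB}.
\end{itemize}

\begin{lemma}[The film joins the strands]\label{lem:join}
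For small $r>0$, the drop $\eta$ splits along a path $\omega$ from $\eta(r)$ to $\eta(\Lambda-r)$ which lies in $\{x>0\}$.
\end{lemma}

\begin{proof}
Let $M=\max|\eta''|+1$ and let $r<\Lambda/2$ satisfy $Mr\le1/50$. By Lemma \ref{lem:basic} and density, there is $\xi\in C_c^\infty(0,\Lambda)^n$ with
\begin{equation}\label{xi}
\delta B(\xi)+\|\xi-\eta''\|_{L^1}\le6.1 .
\end{equation}

\emph{Step 1: Approximation by immersed minimal discs.}
Prolong $\eta$ by a tail of length $\eps/2$ and regard it as a periodic map of period $\Lambda+\eps$. Let $\eta_\eps$ be its mollification at scale $\eps^2$. For $0\le t\le\sqrt\eps$, define the smooth Jordan curve
\[
\Gamma_t(u)=\Big(\eta_\eps(u)+t\xi(u),\ \eps\cos\frac{2\pi u}{\Lambda+\eps},\ \eps\sin\frac{2\pi u}{\Lambda+\eps}\Big)\in\RR^{n+2}.
\]
As $\eps\to0$, these curves converge to $\eta$ in $C^2[0,\Lambda]$, and the remaining part has length $O(\eps)$.

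Let $\Sigma_t$ be a least-area disc spanning $\Gamma_t$. Its last two coordinates satisfy the hypothesis of the Rad\'o--Kneser theorem, so it has no interior branch points. By Hopf's lemma for the squared modulus of these coordinates, it has no boundary branch points either. Thus $\Sigma_t$ is a smooth immersed disc with nonpositive Gauss curvature. Denote its inner conormal by $\nu$ and the geodesic curvature of its boundary by $k_g$.

\emph{Step 2: A bound for the geodesic curvature.}
The function $t\mapsto A(\Gamma_t)$ is Lipschitz. Deforming $\Sigma_t$ by an extension of $\xi$ shows that its derivative is at most $-\int\xi\cdot\nu\dd s$ almost everywhere. On the other hand, (A2) and the optimality of $\eta$ give, for $\tau=\sqrt\eps$,
\[
A(\Gamma_\tau)-A(\Gamma_0)\ge A(\eta+\tau\xi)-A(\eta)-C\eps\ge-\tau\,\delta B(\xi)-C\tau^2 .
\]
So there is $t\in(0,\tau)$ with $\int\xi\cdot\nu\dd s\le\delta B(\xi)+C\tau$. Write $\Gamma=\Gamma_t$ and $\Sigma=\Sigma_t$. Since $k_g$ is the product of $\nu$ with the curvature vector of $\Gamma$, estimate \eqref{xi} yields
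\begin{equation}\label{kg}
\int_{\Gamma|_{[0,\Lambda]}}k_g\dd s\le6.1+o(1).
\end{equation}

\emph{Step 3: A shortcut.}
For $u\in[0,r]$, let $\omega_u$ be a shortest path in $\Sigma$ from $\Gamma(u)$ to $\Gamma(\Lambda-u)$. Its length $d(u)$ is at most $2u+o(1)$. Let $\beta_1,\beta_2\in[0,\pi]$ be its angles, at the endpoints, with the boundary directions pointing towards the cusp. We claim that $\beta_1+\beta_2\ge1/10$ for small $\eps$.

Suppose not. Apply the Gauss--Bonnet formula to the region between $\omega_u$ and $\Gamma|_{[u,\Lambda-u]}$, whose exterior angles are $\beta_1$ and $\beta_2$. If the two curves touch, first extend the surface and push the open boundary arc outwards by an arbitrarily small amount in $C^2$, keeping its endpoints and end tangents.

The geodesic curvature of $\omega_u$, with respect to this region, vanishes in the interior of $\Sigma$. It is at most $M$ where $\omega_u$ touches $\Gamma|_{[u,\Lambda-u]}$, and it is nonpositive where $\omega_u$ touches the rest of $\Gamma$. Hence, by \eqref{kg},
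\[
2\pi\le\beta_1+\beta_2+\int_{\Gamma|_{[u,\Lambda-u]}}k_g\dd s+Md(u)\le\beta_1+\beta_2+6.1+4Mr+o(1).
\]
This is impossible, since $2\pi-6.1-0.08>1/10$.

The first variation inequality for the distance now gives, almost everywhere,
\[
d'(u)\le\cos\beta_1+\cos\beta_2+o(1)\le1+\cos(1/20)+o(1).
\]
As $d(0)=O(\eps)$, it follows that $d(r)\le1.999\,r$ for small $\eps$.

Since $\area(\Sigma)\to A(\eta)$, the drop splits along a limit $\omega$ of the paths $\omega_r$. At both endpoints of $\omega$ we have $x\ge r-M^2r^3/6>0.9999\,r$. Every point of $\omega$ is within $0.9995\,r$ of an endpoint. So $x>0$ on $\omega$.
\end{proof}

We now improve this splitting to one along very short paths.

\begin{lemma}[The film is thin]\label{lem:thin}
For every small $\rho>0$ there is $c\in[\rho/2,2\rho]$ such that $\eta$ splits along a path $\omega^\rho$ of length at most $C\rho^4$ from $(c,y_1(c))$ to $(c,y_2(c))$.
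\end{lemma}

\begin{proof}
Let $\zeta$ consist of $\eta|_{[0,r]}$, the path $\omega$ of Lemma \ref{lem:join}, and $\eta|_{[\Lambda-r,\Lambda]}$. This curve lies in a convex cone $\{x\ge|z|\cos\vartheta\}$ with $\vartheta<\pi/2$. Enlarging $\vartheta$, we may assume that $q:=2/\sin\vartheta\in(2,5)$. Take a regular filling of $\zeta$ with values in this cone and with area at most $A(\zeta)+\eps$, and slice it by $|z|$.

There is $\rho_1>0$ such that every sphere of radius $\rho\le\rho_1$ meets $\zeta$ exactly once on each strand and nowhere else. For regular $\rho$, these two points are joined by a cut. Let $\ell(\rho)$ be the length of its image, and let $a(\rho)$ be the area on the side of the cusp. The function $a$ is nondecreasing, and $a'\ge\ell$ almost everywhere by \eqref{coarea}.

By \eqref{taylor}, the chord between the two points has length at most $C\rho^4$, and it spans an area of at most $C\rho^5$ with the strands. The part of the sphere inside the cone lies in a ball of radius $\rho\sin\vartheta$. Since the filling is almost minimal, (A3) and (A4) give
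\begin{equation}\label{decay}
a(\rho)\le C\rho^5+\eps+\min\Big\{\frac{\rho\,\ell(\rho)}q,\ 4\ell(\rho)^2\Big\}.
\end{equation}
The first entry of the minimum implies $(\rho^{-q}a)'\ge-q\rho^{-q-1}(C\rho^5+\eps)$. Integrating up to $\rho_1$, we get $a(\rho)\le C\rho^q+\eps$.

Suppose that $a(\rho)\le C\rho^p+o(1)$ as $\eps\to0$, for all small $\rho$ and some $p>2$. Then there is a cut at a radius in $(\rho,2\rho)$ with $\ell\le C\rho^{p-1}+o(1)$. The second entry in \eqref{decay} improves the exponent to $\min\{5,2p-2\}$. After finitely many steps we reach $p=5$, and hence cuts with $\ell\le C\rho^4+o(1)$.

Letting $\eps\to0$, we see that $\zeta$ splits along a path of length at most $C\rho^4$ between the strands. Since $\eta$ splits along $\omega$, (A4) shows that $\eta$ splits along the same path. Finally, prolong the path along one strand by $O(\rho^4)$, so that its endpoints have the same $x$-coordinate. By (A1), this does not affect the splitting.
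\end{proof}

\subsection{Blow-up at the ends of the handle}

\begin{theorem}[Optimal regularity and chattering]\label{thm:chatter}
Let $L\ge2L_0$. Every solution of \eqref{problem} is of class $C^{3,1}$. At each end of its handle, with $y_1,y_2,g$ as above, the following statements hold.
\begin{enumerate}
\item Neither strand is of class $C^4$ near $x=0$.
\item For every unit vector $v\in\RR^{n-1}$ and every $\theta>0$, there is a sequence $x_k\downarrow0$ with
\[
v\cdot g(x_k)<\theta\,|g(x_k)| .
\]
\end{enumerate}
In particular, the direction $g/|g|$ has infinite variation near $0$. For $n=2$, the gap $g$ changes sign infinitely often.
\end{theorem}

\begin{proof}
The $C^{3,1}$ regularity follows from Theorem \ref{thm:collapse} and Lemma \ref{lem:basic}. By \eqref{taylor}, along some sequence $\rho\to0$ the functions $\rho^{-4}y_i(\rho\,\cdot)$ converge in $C^3_{\rm loc}(\RR)$. Their limits $Y_i\in W^{4,\infty}_{\rm loc}(\RR)$ vanish for $x\le0$. Set $G=Y_1-Y_2$.

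\emph{Step 1: The limit problem.}
Let $\varphi_i\in C_c^\infty(-R,R)^{n-1}$ and put $\tilde y_i=y_i+\rho^4\varphi_i(\cdot/\rho)$ and $\tilde g=\tilde y_1-\tilde y_2$. Lemma \ref{lem:thin} gives a splitting at a level $c\in[R\rho,4R\rho]$. Replace the strands up to this level by the graphs of $\tilde y_i$ over $[-R\rho,c]$. The result is a drop $\tilde\eta$.

Let $A_{\rm out}$ be the least area of the piece of the splitting that does not contain the cusp. In the other piece, exchanging the splitting path for the chord changes the least area by $O(\rho^8)$. Slicing that piece by $x$ and using \eqref{coarea}, we get
\[
A(\eta)\ge A_{\rm out}+\int_0^c|g|\dd x-C\rho^8 .
\]
The ruled surface between the new graphs, together with (A4), gives
\[
A(\tilde\eta)\le A_{\rm out}+\int_{-R\rho}^c|\tilde g|\dd x+C\rho^8 .
\]
The bending energy of each graph equals $\int|y''|^2\dd x$ up to $O(\rho^{11})$. Dividing the inequality $E(\tilde\eta)\ge E(\eta)$ by $\rho^5$ and passing to the limit, we find that $(Y_1,Y_2)$ minimizes
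\[
\int\big(|Y_1''|^2+|Y_2''|^2+|Y_1-Y_2|\big)\dd x
\]
under smooth perturbations with compact support. Taking $\varphi_1=\varphi_2$ gives $(Y_1+Y_2)''''=0$, and so $Y_1=-Y_2=G/2$. Taking $\varphi_1=-\varphi_2$ gives
\begin{equation}\label{fuller}
G''''=-\frac{G}{|G|}\qquad\text{on }\{G\ne0\}.
\end{equation}
As for any function in $W^{4,\infty}_{\rm loc}$, we have $G''''=0$ almost everywhere on $\{G=0\}$.

\emph{Step 2: The limit is not zero.}
Assume $G\equiv0$, so that $Y_1=Y_2=0$. The bending energy of the strands over $[0,2\rho]$ is then $o(\rho^5)$. So is the least area of the piece containing the cusp in the splitting along $\omega^\rho$. Fix a small $\rho$ in the sequence. Note that $\omega^\rho$ lies in $\{x>\rho/3\}$.

Glue almost minimal fillings of the two pieces and regularize. This gives a regular filling $X$ of $\eta$ with area at most $A(\eta)+\eps$. It is crossed by a path that joins the strands and is mapped into $\{x>\rho/3\}$. The side of this path containing the cusp has area at most $o(\rho^5)+\eps$.

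A cut starting from the first strand at a level in $(0,\rho/3)$ cannot leave this side, so it ends on the second strand. Hence $(0,\rho/3)$ is a corridor. Put $r=\rho/10$. If $\rho$ was chosen small enough, then $W\le\delta_1r^5$ on this corridor for all small $\eps$.

Apply Lemma \ref{lem:iter} with a regular level $c_0\in(0,r)$. It yields a level $c>r$. Let $P$ be the arc beyond this cut, and let $B_0$ be the bending energy of the strands over $(0,c_0)$. Lemma \ref{lem:cap} and the choice of $X$ give
\begin{align*}
h&\le B(P)+\area(X,D_P)+\tfrac12W(c_0,c),\\
h+2\eps&\ge B(P)+\area(X,D_P)+W(c_0,c)+B_0 .
\end{align*}
Thus the bending energy of the strands over $(0,r)$ is at most $4\eps$. Letting $\eps\to0$, we find that $\eta$ has a tail. This contradicts the fact that $\eta$ is reduced.

\emph{Step 3: Conclusion.}
If $y_i$ were $C^4$ near $0$, then $y_i(x)=o(x^4)$, because $y_i$ vanishes for $x\le0$. This would give $Y_i=0$ and $G=0$, against Step 2.

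Suppose next that $v\cdot g\ge\theta|g|$ on some interval $(0,r)$. Then $v\cdot G\ge\theta|G|$ on $\RR$. By \eqref{fuller}, $(v\cdot G)''''\le0$ almost everywhere. Since $G$ vanishes for $x\le0$, four integrations give $v\cdot G\le0$. Hence $G\equiv0$, again against Step 2.
\end{proof}

\begin{remark}[Physical units]
For general $\alpha$ and $\sigma$, Theorems \ref{thm:collapse} and \ref{thm:chatter} apply when $\sigma L^3/\alpha\ge8L_0^3$. The minimal energy is $2h\,\alpha^{2/3}\sigma^{1/3}$. Each head has length less than $L_0(\alpha/\sigma)^{1/3}$, and all the remaining length lies in the handle.
\end{remark}

\section{Conclusion}\label{sec:concl}

We have described the global minimizers of the Euler--Plateau energy at both ends of the parameter range. For $L^3\le24\pi^3$, the minimizer is the circle. For all sufficiently large $L$, the minimizers are rackets with optimal heads, and the minimal energy does not depend on $L$. The racket shape is therefore selected by bending and surface tension alone. These minimizers are not embedded, are not unique in space, and are $C^{3,1}$ but not $C^4$. The film closes up through infinitely many twists.

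Some questions are not decided here. We have not computed $h$ or the length at which collapse sets in, and we do not know whether optimal drops are planar. It also remains open whether the circle is the global minimizer all the way up to the buckling value $L^3=48\pi^3$.

\end{document}
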